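\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
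\newtheorem{construction}[theorem]{Construction}

\setlist{itemsep=0pt}
\setlist[enumerate,1]{label=\upshape(\roman*),ref=(\roman*),leftmargin=*}

\title{A classification of the points\\ of the pseudo-circle and of pseudo-solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when one point of the pseudo-circle, or of any other pseudo-solenoid, can be mapped to another by a homeomorphism. Under a generic essential map to the circle, the subcontinua containing a given point unwind to a growing chain of intervals. We prove that the asymptotic class of this chain, taken up to scaling and up to two independent reparametrizations of its ends, is a complete invariant of the point. Every class occurs.

The proof extends the approximate Fra\"iss\'e theory of pseudo-solenoids by a base point and by data at infinity. It has two further consequences. The group of orientation-preserving homeomorphisms of the pseudo-circle maps onto the product of two copies of the corresponding group of the circle. The homeomorphism group of every pseudo-solenoid acts on it turbulently, so its points cannot be classified by countable structures.
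\end{abstract}

\tableofcontents

\section{Introduction}

The pseudo-arc is homogeneous by a theorem of Bing~\cite{Bing48}. In 1951, Bing~\cite{Bing51} constructed its circular relative, the pseudo-circle, and asked whether it is homogeneous too. Fearnley~\cite{Fearnley69} and Rogers~\cite{Rogers70} showed that it is not. This left the problem of finding out what kinds of points the pseudo-circle has, that is, of describing the orbits of its homeomorphism group.

Kennedy and Rogers~\cite{KR86} proved in 1986 that there are uncountably many orbits and that each is a union of uncountably many composants. Bellamy and Lewis~\cite{BL92} showed that the infinite cyclic cover of the pseudo-circle compactifies to a pseudo-arc, from which Kuperberg and Gammon~\cite{KG09} derived a short proof of non-homogeneity. Very recently, Boro\'nski~\cite{Boronski26} proved that there are continuum many orbits, all of them meager. The other pseudo-solenoids were classified by Fearnley~\cite{Fearnley72}. Boro\'nski and Kwiatkowska~\cite{BoK26} showed that their homeomorphism groups have minimal flows with meager orbits, and hence non-metrizable universal minimal flows; for the universal pseudo-solenoid the latter is due to Iyer~\cite{Iyer26}. To our knowledge, no necessary and sufficient condition for two points to lie in the same orbit has been known for any of these spaces.

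Such a condition requires a method of building homeomorphisms, and Fra\"iss\'e theory supplies one. Following the work of Irwin and Solecki~\cite{IS06} on the pseudo-arc, Barto\v{s} and Kubi\'s~\cite{BK} realized the $P$-adic pseudo-solenoids as Fra\"iss\'e limits of categories of circle maps, and recovered Fearnley's classification by an approximate back and forth construction. We carry out such a construction in the presence of a base point. A single obstruction appears, and it is located at infinity.

Let us state the outcome for the pseudo-circle $X$. Fix a map $\pi\colon X \to \RR/\ZZ$ generating the first cohomology group. On every proper subcontinuum $K$ containing a point $x$, the map $\pi - \pi(x)$ lifts to a real function vanishing at $x$, and the range of this function is an interval. The continua $K$ are nested, and so are the intervals. There is exactly one interval $\Gamma(x)(\ell)$ of each length $\ell \geq 0$, and we call the chain $\Gamma(x)$ the \emph{trace} of $x$. Two chains are \emph{asymptotic} if the distance between their members of length $\ell$ tends to $0$ as $\ell \to \infty$.

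\begin{theorem} \label{thm:intro}
	Let $X$ be the pseudo-circle. For comeager many $\pi$ the following hold.
	\begin{enumerate}
		\item A homeomorphism of $X$ taking $x$ to $y$ exists if and only if there are increasing homeomorphisms $\alpha, \beta$ of $\RR$, commuting with the integer translations, such that $\Gamma(y)$ is asymptotic to the chain
		\[
			\{[\alpha(a), \beta(b)] : [a, b] \in \Gamma(x) \text{ sufficiently long}\}
		\]
		or to its mirror image.
		\item Every chain of intervals that starts at $\{0\}$ and has a member of each length is the trace of a point.
		\item The two ends of the arcs $\pi[K]$, for $K$ close to $X$, define a continuous surjective homomorphism $\Homeo_+(X) \to \Homeo_+(\RR/\ZZ) \times \Homeo_+(\RR/\ZZ)$.
	\end{enumerate}
	Moreover, the action of $\Homeo(X)$ on $X$ is turbulent.
\end{theorem}

Thus a point remembers how its subcontinua grow to the left and to the right, and it does so up to an error that tends to zero, not merely up to a bounded one. It remembers nothing else. We prove all of this for arbitrary pseudo-solenoids, where the circle is replaced by the solenoid of the same type.

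\subsection{Outline of the paper and of the results}

\noindent
\textbf{Charts and traces} (Section~\ref{sec:charts}).
We set up real coordinates on the infinite cyclic cover of a pseudo-solenoid.
\begin{itemize}
	\item The trace depends continuously on the point, and every trace is realized (Proposition~\ref{thm:realization}).
\end{itemize}

\noindent
\textbf{Amalgamation with prescribed ends} (Section~\ref{sec:ends}).
We strengthen the amalgamation of circle maps of degree one, which goes back to Rogers~\cite{Rogers70b}.
\begin{itemize}
	\item A coordinate can be lifted through a circle map while its values at the left ends and at the right ends of all long continua are prescribed independently (Proposition~\ref{thm:ends}).
	\item A generic coordinate is \emph{taut}, meaning that its ends asymptotically determine the ends of every other coordinate (Theorem~\ref{thm:taut}).
\end{itemize}

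\noindent
\textbf{Pointed back and forth} (Section~\ref{sec:pointed}).
We add a base point.
\begin{itemize}
	\item Points with asymptotic traces are related by a homeomorphism, which is small if the traces are uniformly close (Theorem~\ref{thm:extension}).
\end{itemize}

\noindent
\textbf{Orbits and homeomorphism groups} (Section~\ref{sec:orbits}).
Here we obtain the main results for all pseudo-solenoids.
\begin{itemize}
	\item We classify the orbits (Theorem~\ref{thm:orbits}).
	\item We determine the action of the homeomorphism group on the ends (Theorem~\ref{thm:group}).
	\item We prove turbulence (Theorem~\ref{thm:turbulence}).
\end{itemize}

Several ideas used below have been used before. Telling points of the pseudo-circle apart by the growth of continua in the covering space goes back to \cite{Rogers70} and \cite{KR86}. For the pseudo-arc, finite chains of intervals attached to a point occur as ``types'' in unpublished work of Solecki and Tsankov on Bing's homogeneity theorem; see \cite{BM} for another Fra\"iss\'e-theoretic proof of that theorem. The maps $F^\pm$ below are the upper and lower maps from the rotation theory of circle maps. The separation argument in Lemma~\ref{thm:patching} is a standard use of hereditary indecomposability, compare \cite{KM77} and \cite{Lewis79}.

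\subsection{Preliminaries}

All spaces are metrizable and all maps between them are continuous. We put $\II = [0, 1]$, and $C(Y)$ is the Banach space of real functions on a compactum $Y$. As in \cite{BK}, $a \approx_\eps b$ means that the distance between $a$ and $b$ is less than $\eps$. For functions we use the supremum distance, and for compact intervals the larger of the distances between the corresponding end-points.

A map $p$ on a compactum $Y$ is an \emph{$\eps$-map} if its fibers have diameter less than $\eps$. This is an open condition, and it implies that points with sufficiently close images are $\eps$-close. A given $u \in C(Y)$ is as close as we wish to a function of the form $\varphi \circ p$, provided that $p$ is an $\eps$-map for a sufficiently small $\eps$.

A continuum is \emph{hereditarily indecomposable} if any two of its subcontinua are disjoint or nested. By a \emph{pseudo-solenoid} we mean a hereditarily indecomposable circle-like continuum that is not arc-like, so we exclude the pseudo-arc. The non-degenerate proper subcontinua of a pseudo-solenoid are arc-like, and hence they are pseudo-arcs~\cite{Bing51}. The \emph{composant} of a point is the union of all proper subcontinua containing it, and it is dense. By $H^1$ we denote the first \v{C}ech cohomology group with integer coefficients.

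We use the following known facts.
\begin{enumerate}[label=(K\arabic*),ref=(K\arabic*)]
	\item \label{K:basic} Every compact subinterval of the range of a real function on a continuum is the image of a subcontinuum. If no subcontinuum of a compactum meets both of two closed sets, then these sets are separated by a clopen set. In a non-degenerate hereditarily indecomposable continuum, the subcontinua containing a given point form an arc in the Hausdorff metric, ordered by inclusion. See~\cite{Nadler92}.
	\item \label{K:mountain} If $f, g\colon \II \to \II$ are piecewise linear, are constant on no interval, and fix $0$ and $1$, then $f \circ f' = g \circ g'$ for some $f', g'\colon \II \to \II$ fixing $0$ and $1$~\cite{Homma52}.
	\item \label{K:endpoint} For every point $y$ of the pseudo-arc $P$ and every $\eps > 0$ there is a surjective $\eps$-map $p\colon P \to \II$ with $p(y) = 0$~\cite{Bing51s}.
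	\item \label{K:arc} For all surjections $p\colon P \to \II$ and $g\colon \II \to \II$ and every $\eps > 0$ there is $w\colon P \to \II$ with $g \circ w \approx_\eps p$. See \cite{IS06} and \cite[Section~4.2]{BK}.
	\item \label{K:circle} For every essential map $p$ from a pseudo-solenoid to a circle, every self-map $g$ of the circle of degree one, and every $\eps > 0$ there is $p'$ with $g \circ p' \approx_\eps p$.
\end{enumerate}
The last fact follows from Kawamura's theorem~\cite{Kawamura89} in the form given in \cite[Section~5.2]{BK}: an inverse sequence of circle maps of non-zero degrees with a hereditarily indecomposable limit absorbs every map of degree one. Indeed, $p$ is arbitrarily close to the first projection of such a sequence.

\section{Charts and traces} \label{sec:charts}

For the rest of the paper we fix a pseudo-solenoid $X$. It is an inverse limit of circles with bonding maps of positive degrees. We may take these circles to be $\RR/N_n\ZZ$, where $N_0 = 1$ and $N_n$ divides $N_{n + 1}$, in such a way that the bonding maps lift to maps $f_n\colon \RR \to \RR$ with $f_n - \id$ periodic of period $N_{n + 1}$. Let $p_n\colon X \to \RR/N_n\ZZ$ be the projections.

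Let $\Sigma$ be the inverse limit of the groups $\RR/N_n\ZZ$ under the quotient homomorphisms, with an invariant metric. It is a solenoid or a circle. For the pseudo-circle we take all $N_n = 1$, so $\Sigma = \RR/\ZZ$. There is a natural homomorphism $\RR \to \Sigma$ with dense image, and we use it to add real numbers to points of $\Sigma$.

The group $H^1(\Sigma)$ is the character group of $\Sigma$, which is $\Lambda = \bigcup_n N_n^{-1}\ZZ \subseteq \QQ$. An \emph{affine map} is an automorphism of $\Sigma$ followed by a translation. Every affine map $L$ satisfies $L(\sigma + a) = L(\sigma) + ca$ for $a \in \RR$ and for a rational number $c$, called its \emph{multiplier}. The possible multipliers are the numbers $c$ with $c\Lambda = \Lambda$.

\begin{definition}
	A \emph{chart} is a map $\pi\colon X \to \Sigma$ that induces an isomorphism on $H^1$.
\end{definition}

\begin{lemma} \label{thm:charts} \hfill
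	\begin{enumerate}
		\item There are charts $\pi_n$ and functions $\varphi_n \in C(\Sigma)$ such that the $n$-th component of $\pi_n$ is $p_n$ and $\pi_0 = \pi_n + \varphi_n \circ \pi_n$.
		\item If two maps $\pi, \pi'$ from a continuum $Y$ to $\Sigma$ induce isomorphisms on $H^1$, then $\pi' = L \circ (\pi + u)$ for an affine map $L$ and some $u \in C(Y)$.
	\end{enumerate}

	\begin{proof}
		(i) For $m \geq n$ the map $f_n \circ \dots \circ f_{m - 1}$ induces a self-map of $\RR/N_m\ZZ$ of degree one. Its composition with $p_m$ is taken as the $m$-th component of $\pi_n$. These components are compatible, and they are homotopic to the maps $p_m$, so $\pi_n$ is a chart. The function $\varphi_n$ is induced by $f_0 \circ \dots \circ f_{n - 1} - \id$.

		(ii) By duality we can choose $L$ so that $g = L^{-1} \circ \pi' - \pi$ induces zero on $H^1$ and vanishes at a chosen point. Every component of $g$ is then inessential, and so has a unique real lift vanishing at this point. By uniqueness all these lifts are the same function $u$.
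	\end{proof}
\end{lemma}

\begin{construction}
	Let $\Sigma_0$ be the kernel of $\Sigma \to \RR/\ZZ$. The addition $\Sigma_0 \times \RR \to \Sigma$ is an infinite cyclic covering with deck transformation $(z, a) \mapsto (z - 1, a + 1)$. Given a chart $\pi$, we pull this covering back to
	\[
		\tilde X = \{(x, z, a) \in X \times \Sigma_0 \times \RR : \pi(x) = z + a\}.
	\]
	We denote the last two projections by $z$ and $t$, and we regard functions on $X$ also as functions on $\tilde X$. A \emph{coordinate} is a function $s = t + u$ with $u \in C(X)$, and the \emph{chart of $s$} is $\pi + u = z + s$.

	Let $\cM$ be the set of all functions $F\colon \Sigma_0 \times \RR \to \RR$ of the form $F(z, a) = a + \varphi(z + a)$ with $\varphi \in C(\Sigma)$. We treat $z$ as a parameter. So $(F \circ G)(z, a) = F(z, G(z, a))$, for a coordinate $s$ we have the coordinate $F \circ s = F(z, s)$, and monotonicity refers to the real variable. Every $F \in \cM$ is uniformly continuous in that variable, uniformly in $z$, and it induces the self-map $\bar F = \id + \varphi$ of $\Sigma$. The strictly increasing members of $\cM$ form a group $\cH$.

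	We call $F$ \emph{periodic} if $\varphi$ factors through some $\RR/N_n\ZZ$. Setting $z = 0$ identifies the periodic members of $\cM$ with the maps $\RR \to \RR$ commuting with the translation by some $N_n$. By averaging $\varphi$ over the kernel of $\Sigma \to \RR/N_n\ZZ$ we approximate any $F$ by periodic maps, which are non-decreasing if $F$ is. Finally, we put
	\[
		F^-(z, a) = \min_{b \geq a} F(z, b), \qquad F^+(z, a) = \max_{b \leq a} F(z, b).
	\]
	These are non-decreasing members of $\cM$. They have every modulus of continuity that $F$ has, and the operations $F \mapsto F^\pm$ do not increase distances.
\end{construction}

For the pseudo-circle the parameter $z$ is absent, and $\cM$ consists of the lifts of the circle maps of degree one. The reader may wish to keep this case in mind.

\begin{lemma} \label{thm:factor}
	Let $\eps > 0$.
	\begin{enumerate}
		\item For all coordinates $s_1, \dots, s_k$ there are $F_i \in \cM$ and a coordinate $w$, whose chart is an $\eps$-map, such that $s_i \approx_\eps F_i \circ w$ for every $i$.
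		\item For every coordinate $s$ and every $F \in \cM$ there is a coordinate $w$ with $F \circ w \approx_\eps s$.
	\end{enumerate}

	\begin{proof}
		(i) By Lemma~\ref{thm:charts} we have $\pi_0 = L \circ (\pi + u)$, say with multiplier $c$. The coordinate $w_n = t + u - c^{-1}\varphi_n \circ \pi_n$ has the chart $L^{-1} \circ \pi_n$, whose fibers become arbitrarily small as $n$ grows. The difference $t + u - w_n$ is a function of this chart. The fixed functions $s_i - t - u \in C(X)$ are close to functions of this chart for large $n$, so we may take $w = w_n$.

		(ii) We may assume that $F = \id + \varphi$ is periodic with period $N = N_n$. Let $p$ be the chart of $s$ reduced modulo $N$. By \ref{K:circle} there are $p'\colon X \to \RR/N\ZZ$ and a small $e \in C(X)$ with $p' + \varphi \circ p' = p + e$. The chart of $w = s + e - \varphi \circ p'$ reduces to $p'$, and hence $F \circ w = s + e$.
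	\end{proof}
\end{lemma}

\subsection{Long continua}

\begin{notation}
	A proper subcontinuum of $X$ has trivial $H^1$, so it lifts homeomorphically to $\tilde X$. Let $\cC$ be the family of all these lifts. For $\tilde x \in \tilde X$ let $\cC(\tilde x)$ consist of those that contain $\tilde x$. By \ref{K:basic} it is a half-open arc ordered by inclusion.

	On every $K \in \cC$ the map $z$ is constant, and a coordinate $s$ has a range $s[K] = [s^-(K), s^+(K)]$. For $A \in \cM$ we write $A \circ s^\pm$ for the function $K \mapsto A(z(K), s^\pm(K))$. We say that $K$ is \emph{long}, and write $K \to \infty$, in reference to the length of $s[K]$. The choice of $s$ does not matter, since coordinates differ by bounded functions. For real functions $a, b$ on $\cC$ we write
	\[
		a \sim_\eps b \quad\text{if}\quad \limsup_{K \to \infty} |a(K) - b(K)| < \eps,
	\]
	and $a \sim b$ if this holds for all $\eps > 0$. A formula containing $\pm$ is meant for both signs.
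\end{notation}

\begin{lemma} \label{thm:long}
	Let $s$ be a coordinate.
	\begin{enumerate}
		\item We have $K \to \infty$ if and only if the projection of $K$ tends to $X$ in the Hausdorff metric.
		\item For every $R$, the points $(z(K), s^+(K))$ with $s[K]$ longer than $R$ are dense in $\Sigma_0 \times \RR$, and the same holds for $s^-$. Hence every chart is onto, and for $A, B \in \cM$ each of the relations $A \circ s^\pm \sim_\eps B \circ s^\pm$ implies $A \approx_\eps B$.
		\item For $F \in \cM$ and all sufficiently long $K$ we have $(F \circ s)^\pm(K) = (F^\pm \circ s^\pm)(K)$.
	\end{enumerate}

	\begin{proof}
		(i) Given $R$, take $F$ of period $1$ that maps every interval of length $1/2$ onto an interval longer than $R + 2$. By Lemma~\ref{thm:factor} there is $w$ with $F \circ w \approx_1 s$. Modulo $1$, $w$ gives an essential, and so surjective, map $X \to \RR/\ZZ$. If the projection of $K$ is close to $X$, then $w[K]$ is longer than $1/2$, and so $s[K]$ is longer than $R$. Conversely, let the chart of $w$ be an $\eps$-map. It maps the projection of a long $K$ onto the nearly dense set $z(K) + w[K] \subseteq \Sigma$, so this projection is $\eps$-dense in $X$.

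		(ii) By (i) there are continua $K$ with $s[K] = [a, b]$ arbitrarily long. By \ref{K:basic}, each $[a, b']$ with $a + R < b' \leq b$ is the range of $s$ on a subcontinuum of $K$. The points $z(K) + b'$ are as dense in $\Sigma$ as we wish, and the set in question is invariant under the deck transformation.

		(iii) This holds because $F - \id$ is bounded.
	\end{proof}
\end{lemma}

\begin{definition}
	A \emph{trace} is a family $\Gamma = (\Gamma(\ell))_{\ell \geq 0}$ of nested compact intervals such that $\Gamma(0) = \{0\}$ and $\Gamma(\ell)$ has length $\ell$. The end-points of $\Gamma(\ell)$ are monotone $1$-Lipschitz functions of $\ell$, so the traces form a compact convex set $\cT$ under pointwise convergence. The \emph{trace of $x \in X$} is
	\[
		\Gamma_\pi(x) = \{t[K] - t(\tilde x) : K \in \cC(\tilde x)\},
	\]
	where $\tilde x$ is any lift of $x$. It has a member of each length by Lemma~\ref{thm:long}.

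	Two chains of intervals $\Gamma, \Gamma'$, each having one member of every large length, are \emph{asymptotic} if the distance between $\Gamma(\ell)$ and $\Gamma'(\ell)$ tends to $0$. If they have members of all lengths, their \emph{distance} is the supremum of these distances.
\end{definition}

Note that if $\Gamma(\ell)$ is $\eps$-close to some member of $\Gamma'$, then it is $3\eps$-close to $\Gamma'(\ell)$. So in checking that two chains are asymptotic we need not match the lengths exactly.

\begin{proposition} \label{thm:realization}
	For every chart $\pi$ the map $x \mapsto (\pi(x), \Gamma_\pi(x))$ is a continuous surjection $X \to \Sigma \times \cT$.

	\begin{proof}
		Let $\tilde x_j \to \tilde x$, and let $K_j \in \cC(\tilde x_j)$ have $t[K_j]$ of length $\ell$. These continua lie in a compact part of $\tilde X$. By Lemma~\ref{thm:long}~(i), the limit of any convergent subsequence projects to a proper subcontinuum, and so belongs to $\cC(\tilde x)$. This proves continuity.

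		Let $\sigma \in \Sigma$, $\Gamma \in \cT$, and $\ell_m > \dots > \ell_0 = 0$. For a sufficiently long $K \in \cC$ there is $a$ such that $a + \Gamma(\ell_m) \subseteq t[K]$ and $z(K) + a$ is close to $\sigma$. By \ref{K:basic} there are decreasing subcontinua of $K$ with ranges $a + \Gamma(\ell_m), \dots, a + \Gamma(\ell_0)$. A point of the last one projects to a point $x$ such that $\pi(x)$ is close to $\sigma$ and $\Gamma_\pi(x)(\ell_i) = \Gamma(\ell_i)$ for every $i$. Hence the image is dense, and it is compact.
	\end{proof}
\end{proposition}

\section{Amalgamation with prescribed ends} \label{sec:ends}

To amalgamate two maps $f, g\colon \RR \to \RR$ approximately is to find a path in the plane along which $f(a)$ stays close to $g(b)$. We control such a path by making it fill a prescribed sequence of rectangles.

\begin{definition}
	Let $f, g\colon \RR \to \RR$ and $\delta > 0$ be given. A \emph{box} is a product $I \times J$ of compact intervals, possibly degenerate, such that $f[I] \approx_\delta g[J]$. A point $(a, b)$ of the box is \emph{high} if $f(a), g(b) > \max g[J] - 2\delta$. It is a \emph{summit} if $f(a) = \max f[I]$ and $g(b) = \max g[J]$. A path \emph{fills} the box if its two projections have the ranges $I$ and $J$ and all its points $(a, b)$ satisfy $f(a) \approx_{5\delta} g(b)$.
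\end{definition}

\begin{lemma} \label{thm:box} \hfill
	\begin{enumerate}
		\item Any two high points of a box are joined by a path that fills the box.
		\item If $I' \times J' \subseteq I \times J$ are boxes and $\max g[J'] \approx_\delta \max g[J]$, then every summit of the smaller box is high in both.
	\end{enumerate}

	\begin{proof}
		Claim~(ii) is immediate. For (i) let $g[J] = [m, M]$. If $M - m \leq 4\delta$, then $f(a) \approx_{5\delta} g(b)$ on the whole box and there is nothing to prove. Otherwise let $r$ be the nearest point retraction of $\RR$ onto $[m + 2\delta, M - 2\delta]$. Then $r \circ f$ and $r \circ g$ map $I$ and $J$ onto this interval, and they attain its maximum at the high points. Moreover, $r(f(a)) = r(g(b))$ implies $f(a) \approx_{3\delta} g(b)$ in the box.

		Approximate $r \circ f$ and $r \circ g$ by piecewise linear surjections $f_1, g_1$ onto the same interval that are constant on no interval and still attain the maximum at the two given points. By compactness we can do it so that $f_1(a) = g_1(b)$ implies $f(a) \approx_{5\delta} g(b)$. In each of $I$ and $J$ choose a piecewise linear path, nowhere stationary, that joins the projections of the given points and covers the interval. Cut it at a point where $f_1$, respectively $g_1$, is minimal. Now apply \ref{K:mountain} to the two first halves and to the two second halves.
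	\end{proof}
\end{lemma}

\begin{proposition} \label{thm:ends}
	Let $w$ be a coordinate, let $F, G \in \cM$, and let $B^-, B^+ \in \cM$ be non-decreasing maps such that $G^\pm \circ B^\pm \approx_\delta F^\pm$. Then for every $\eta > 0$ there is a coordinate $s$ such that
	\[
		G \circ s \approx_{6\delta} F \circ w \quad\text{and}\quad s^\pm \sim_\eta B^\pm \circ w^\pm.
	\]

	\begin{proof}
		We shall obtain estimates arbitrarily close to $5\delta$ and $\eta/2$. So we may replace $F, G, B^\pm$ by periodic approximations with a common period $N$, and regard them as self-maps of $\RR$. There is $\ell$ such that for $b - a \geq \ell$ the rectangle
		\[
			D(a, b) = [a, b] \times [B^-(a), B^+(b)]
		\]
		is well-defined, and its sides are mapped by $F$ and $G$ onto $[F^-(a), F^+(b)]$ and $[G^-(B^-(a)), G^+(B^+(b))]$, respectively. Hence it is a box for $F$, $G$, and $\delta$.

		Choose $\gamma = N/k$ so that on every interval of length $\gamma$ the maps $B^\pm$ vary by less than $\eta/2$ and $G^+ \circ B^+$ varies by less than $\delta$. For $j \in \ZZ$ put
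		\[
			D_{2j} = D(j\gamma,\ j\gamma + \ell), \qquad D_{2j + 1} = D(j\gamma,\ (j + 1)\gamma + \ell).
		\]
		Then $D_{2j}$ and $D_{2j + 2}$ are contained in $D_{2j + 1}$, and $D_{i + 2k} = D_i + (N, N)$. Choose summits of the even boxes, periodically. By Lemma~\ref{thm:box} we can join them into a path $(P_1, P_2)\colon \RR \to \RR^2$ whose restriction to $[i\gamma/2, (i + 1)\gamma/2]$ fills $D_i$, in such a way that $P_1$ and $P_2$ commute with the translation by $N$. So $P_1, P_2 \in \cM$ and $F \circ P_1 \approx_{5\delta} G \circ P_2$.

		Let $\theta$ be a parameter from the piece filling $D_i = D(a, b)$. Before $\theta$ the path has filled $D_{i - 1}$ and has used only boxes $D_j$ with $j \leq i$. Hence
		\[
			P_1^+(\theta) \in [b - \gamma, b] \quad\text{and}\quad P_2^+(\theta) \in [B^+(b - \gamma), B^+(b)].
		\]
		Looking at the path after $\theta$, we get $P_1^-(\theta) \in [a, a + \gamma]$ and $P_2^-(\theta) \in [B^-(a), B^-(a + \gamma)]$. Therefore $P_2^\pm \approx_{\eta/2} B^\pm \circ P_1^\pm$.

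		By Lemma~\ref{thm:factor}~(ii) there is a coordinate $v$ with $P_1 \circ v$ as close to $w$ as we wish. By Lemma~\ref{thm:long}~(iii), the coordinate $s = P_2 \circ v$ is as required.
	\end{proof}
\end{proposition}

\subsection{Taut coordinates}

\begin{definition}
	A coordinate $v$ is \emph{taut} if for every coordinate $s$ there are non-decreasing $A^-, A^+ \in \cM$ such that $s^\pm \sim A^\pm \circ v^\pm$. We call $A^\pm$ the \emph{end maps} of $s$ relative to $v$. The chart $\pi$ is \emph{taut} if its own coordinate $t$ is taut.
\end{definition}

\begin{observation} \label{thm:end_maps}
	Let $v$ be taut, and let $s$ have the end maps $A^\pm$. The following claims are consequences of Lemma~\ref{thm:long}.
	\begin{enumerate}
		\item The end maps are unique, and they depend on $s$ in a $1$-Lipschitz way.
		\item The end maps of $F \circ s$ are $F^\pm \circ A^\pm$.
		\item The coordinate $s$ is taut if and only if $A^\pm \in \cH$. Indeed, if $s$ is taut, the end maps of $v$ relative to $s$ are inverse to $A^\pm$. For the converse we compose end maps relative to $v$ with $(A^\pm)^{-1}$.
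	\end{enumerate}
\end{observation}

\begin{observation} \label{thm:taut_invariant}
	For a proper subcontinuum $K \subseteq X$ let $\pi^\pm(K) \in \Sigma$ be the points $z + t^\pm$ evaluated at any lift of $K$. They are the two ends of the path $\pi[K]$. Tautness of $\pi$ says that for every $u \in C(X)$ there is $\varphi \in C(\Sigma)$, with $\id + \varphi$ non-decreasing, such that
	\[
		\max_K (t + u) - \max_K t - \varphi(\pi^+(K)) \to 0 \quad\text{as } K \to X,
	\]
	and similarly for minima. It follows that a coordinate is taut if and only if its chart is. It also follows that if $\pi$ is taut, then so is $L \circ \pi \circ h$ for every affine map $L$ and every homeomorphism $h$ of $X$. A negative multiplier just exchanges the two ends.
\end{observation}

\begin{theorem} \label{thm:taut}
	For every chart $\pi$, the set of all $u \in C(X)$ such that $\pi + u$ is taut is comeager.

	\begin{proof}
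		For a coordinate $s$ and $\eps > 0$ let $O(s, \eps)$ be the set of all coordinates $v$ such that $s^\pm \sim_\eps A^\pm \circ v^\pm$ for some non-decreasing $A^\pm \in \cM$. It is open by the uniform continuity of $A^\pm$.

		To see that it is dense, let $v_0$ and $\delta > 0$ be given. By Lemma~\ref{thm:factor} we have $v_0 \approx_\delta F \circ w$ and $s \approx_{\eps/2} S \circ w$ for some $w, F, S$. For small $\kappa > 0$ the maps $B^\pm = (1 - \kappa) F^\pm + \kappa \id$ belong to $\cH$ and are $\delta$-close to $F^\pm$. Proposition~\ref{thm:ends} with $G = \id$ gives $v \approx_{7\delta} v_0$ with $v^\pm \sim_\eta B^\pm \circ w^\pm$. If $\eta$ is small enough, the maps $S^\pm \circ (B^\pm)^{-1}$ witness that $v \in O(s, \eps)$.

		Let $v$ belong to $O(s, 1/n)$ for all $n$ and for all $s$ from a countable dense set. Then it belongs to $O(s, \eps)$ for all $s$ and $\eps$. For fixed $s$, the witnesses are Cauchy as $\eps \to 0$ by Lemma~\ref{thm:long}~(ii), and their limits are end maps of $s$.
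	\end{proof}
\end{theorem}

When $\pi$ is taut, end maps will always be taken relative to $t$. In this situation Proposition~\ref{thm:ends} takes the following form.

\begin{proposition} \label{thm:lifting}
	Let $\pi$ be taut, and let $s$ be a coordinate with end maps $A^\pm$. Let $G \in \cM$, and let $B^\pm \in \cM$ be non-decreasing maps with $G^\pm \circ B^\pm \approx_\delta A^\pm$. Then for every $\eta > 0$ there is a coordinate $v$ such that $G \circ v \approx_{7\delta} s$ and the end maps of $v$ are $\eta$-close to $B^\pm$.

	\begin{proof}
		Take $w, F, T$ with $s \approx_\kappa F \circ w$ and $t \approx_\kappa T \circ w$. By Lemma~\ref{thm:long}, the distance between $F^\pm$ and $A^\pm \circ T^\pm$ tends to $0$ with $\kappa$. So for small $\kappa$ we have $G^\pm \circ (B^\pm \circ T^\pm) \approx_\delta F^\pm$. Proposition~\ref{thm:ends} gives $v$ with $G \circ v \approx_{6\delta} F \circ w$ and $v^\pm \sim_{\eta/2} B^\pm \circ T^\pm \circ w^\pm$. For small $\kappa$ this implies $G \circ v \approx_{7\delta} s$ and $v^\pm \sim_\eta B^\pm \circ t^\pm$.
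	\end{proof}
\end{proposition}

\begin{corollary} \label{thm:any_ends}
	If $\pi$ is taut, then any $A^-, A^+ \in \cH$ are the end maps of a taut coordinate.

	\begin{proof}
		Take $\delta$ with $A^\pm \approx_\delta \id$ and put $s_0 = t$. Proposition~\ref{thm:lifting} with $G = \id$ successively gives $s_{k + 1} \approx_{7\delta/2^k} s_k$ with end maps $\delta/2^{k + 1}$-close to $A^\pm$. The limit is as required by Observation~\ref{thm:end_maps}.
	\end{proof}
\end{corollary}

\section{Pointed back and forth} \label{sec:pointed}

Proposition~\ref{thm:lifting} controls the trace of a point beyond some large subcontinuum, but we have no bound on the size of that subcontinuum. So we correct the coordinate inside it, where we deal with a pseudo-arc, and then we glue the correction in without disturbing the ends.

\begin{lemma} \label{thm:pointed_arc}
	Let $P$ be a pseudo-arc, $y \in P$, $u \in C(P)$, and $g\colon \RR \to \RR$. Let $\Phi$ be a continuous inclusion-preserving assignment of compact intervals to the subcontinua $K \subseteq P$ containing $y$. Suppose that $\Phi(\{y\})$ is degenerate and that $u[K] \approx_\delta g[\Phi(K)]$ for all these $K$. Then for every $\eta > 0$ there is $v \in C(P)$ such that $g \circ v \approx_{6\delta} u$ and $v[K] \approx_\eta \Phi(K)$ for all these $K$.

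	\begin{proof}
		Choose continua $\{y\} = K_0 \subsetneq K_1 \subsetneq \dots \subsetneq K_m = P$ such that consecutive intervals $\Phi(K_j)$ are $\eta/3$-close and have $\delta$-close images under $g$. By \ref{K:endpoint} there is a surjection $p\colon P \to \II$ with $p(y) = 0$ and with very small fibers. Then $p[K_j] = [0, b_j]$, where $0 = b_0 < b_1 < \dots < b_m = 1$. Also, there is $f\colon \RR \to \RR$ such that $f \circ p \approx_{\delta/2} u$ and every $[0, b_j] \times \Phi(K_j)$ is a box for $f$, $g$, and $\delta$. The first box is a point. By Lemma~\ref{thm:box} there is a path $(P_1, P_2)\colon \II \to \RR^2$ that starts at this point and fills the boxes one after another.

		We claim that there is $w\colon P \to \II$ with $w(y) = 0$ and with $P_1 \circ w$ arbitrarily close to $p$. For small $\kappa > 0$, apply \ref{K:arc} with error $\kappa^2$ to the surjection $\theta \mapsto \max(P_1(\theta), \kappa\theta)$, which is within $\kappa$ of $P_1$. The resulting map $w'$ satisfies $w'(y) < \kappa$, and we take $w = \max(w' - w'(y), 0)$.

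		Put $v = P_2 \circ w$. If the approximation is good enough, then $g \circ v \approx_{6\delta} u$. Let $K_j \subseteq K \subseteq K_{j + 1}$. Then $w[K] = [0, \theta]$, and we may assume that the maximum of $P_1$ on this interval lies strictly between $b_{j - 1}$ and $b_{j + 2}$, as far as these are defined. So by the time $\theta$ the path has filled the box number $j - 1$, but not the box number $j + 2$. Hence $\Phi(K_{j - 1}) \subseteq v[K] \subseteq \Phi(K_{j + 2})$, with the indices truncated to $\{0, \dots, m\}$, and $v[K] \approx_\eta \Phi(K)$.
	\end{proof}
\end{lemma}

\begin{lemma}[Patching] \label{thm:patching}
	Let $s, v$ be coordinates, $K_0 \in \cC$, $v_0 \in C(K_0)$, and $G \in \cM$. Suppose that $G \circ v \approx_\delta s$ on $\tilde X$, that $G \circ v_0 \approx_\delta s$ on $K_0$, that $v_0[K_0] \approx_\eta v[K_0]$, and that $G$ varies by less than $\delta$ on intervals of length $\eta$. Then there is a coordinate $w$ such that
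	\begin{enumerate}
		\item $w = v_0$ on $K_0$ and $G \circ w \approx_{2\delta} s$,
		\item $w[K] \approx_{2\eta} v[K]$ whenever $K \in \cC$ contains $K_0$ or is sufficiently long.
	\end{enumerate}

	\begin{proof}
		Let $v[K_0] = [a, b]$. Choose a compact neighborhood $O$ of $K_0$ that projects injectively to $X$. Its deck translates are disjoint, and any two continua in $O$ are disjoint or nested. If $O$ is small enough, $v_0$ extends to $O$ so that $G \circ v_0 \approx_\delta s$ on $O$ and both $v$ and $v_0$ map $O$ into $(a - \eta, b + \eta)$. Consider the relatively open subsets of $O$ given by
		\[
			E = \{|v - v_0| < \eta\}, \qquad E^- = \{v < a + \eta\}, \qquad E^+ = \{v > b - \eta\}.
		\]
		All three meet $K_0$. For $E$ this holds since $K_0$ is connected, $v - v_0 > -\eta$ at a maximum of $v$ on $K_0$, and $v - v_0 < \eta$ at a minimum. A continuum in $O$ that meets both $K_0$ and its complement contains $K_0$, and so it meets all three sets.

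		There is an open set $U \supseteq K_0$, with closure in the interior of $O$, such that every continuum in $O$ joining $\overline{U}$ to $\partial O$ meets $E^-$ and $E^+$. Otherwise a limit of such continua would join $K_0$ to $\partial O$ and miss one of these two sets.

		No continuum in $O \setminus E$ meets both $K_0$ and $O \setminus U$. By \ref{K:basic} there is a set $D$, clopen in $O \setminus E$, with $K_0 \setminus E \subseteq D \subseteq U$. Let $\kappa\colon O \to \II$ be equal to $1$ on $K_0 \cup D$ and to $0$ on $(O \setminus U) \cup (O \setminus (E \cup D))$. We put $w = v + \kappa \cdot (v_0 - v)$ on $O$, make the same change on the translates of $O$, and put $w = v$ elsewhere. Since $\kappa$ takes intermediate values only on $E$, we have (i).

		If $K_0 \subseteq K \subseteq O$, then both $w[K]$ and $v[K]$ are $\eta$-close to $[a, b]$. In the remaining cases of (ii), $K$ is not contained in any translate of $O$. Let $K'$ be the part of $K$ outside all translates of $U$, so $w = v$ on $K'$. If $K$ meets $U$, then by \ref{K:basic} it contains a continuum in $O \setminus U$ joining $\partial U$ to $\partial O$, and so $K'$ meets $E^-$ and $E^+$. Thus the values of $v$ and $w$ on $K \cap U$ exceed the extremes of $v$ on $K'$ by less than $2\eta$. The same holds for the translates of $U$, and (ii) follows.
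	\end{proof}
\end{lemma}

We are ready for the main technical result.

\begin{theorem} \label{thm:extension}
	Let $\pi, \pi'$ be taut charts, let $x, y \in X$, and let $r \in \RR$ satisfy $\pi'(y) = \pi(x) + r$. Suppose that the chains $\Gamma_\pi(x)$ and $\Gamma_{\pi'}(y) + r$ are asymptotic and that their distance is less than $\delta$. Then there are a homeomorphism $h$ of $X$ and $u \in C(X)$ such that
	\[
		h(x) = y, \qquad \pi' \circ h = \pi + u, \qquad \|u\| < 60\delta,
	\]
	and both end maps of $t + u$ are the identity.
\end{theorem}

Asymptotic chains have finite distance, and $\delta$ is not assumed to be small.

We first fix some notation for the proof. Let $\tilde X'$, $z'$, $t'$ be the cover and the projections belonging to $\pi'$. Choose lifts $\tilde x \in \tilde X$ and $\tilde y \in \tilde X'$ with $z'(\tilde y) = z(\tilde x)$ and $t'(\tilde y) = t(\tilde x) + r$. There is an order isomorphism $\psi\colon \cC(\tilde x) \to \cC(\tilde y)$ such that the distance between $t[K]$ and $t'[\psi(K)]$ has supremum less than $\delta$ and tends to $0$. To get it, take a fine partition of $[0, \infty)$ whose steps tend to $0$, match continua whose ranges have these lengths, and extend the matching arbitrarily.

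Let us call coordinates $s$ on $\tilde X$ and $s'$ on $\tilde X'$ \emph{$\eps$-matched} if their end maps, relative to $t$ and $t'$, are $\eps$-close, and the distance between $s[K]$ and $s'[\psi(K)]$ has supremum less than $\eps$ over $K \in \cC(\tilde x)$. So $t$ and $t'$ are $\delta$-matched. The situation is symmetric in the two sides.

\begin{lemma} \label{thm:step}
	Let $s, s'$ be $\eps$-matched, and let $s \approx_\eps G \circ w$ for a coordinate $w$ on $\tilde X$ and some $G \in \cM$. Then for every $\eps' > 0$ there is a coordinate $w'$ on $\tilde X'$ such that $w, w'$ are $\eps'$-matched and $s' \approx_{28\eps} G \circ w'$.

	\begin{proof}
		Let $\eta < \eps'/10$ be so small that $G$ varies by less than $\eps$ on intervals of length $3\eta$. Let $B^\pm$ be the end maps of $w$. By Observation~\ref{thm:end_maps}, the maps $G^\pm \circ B^\pm$ are $2\eps$-close to the end maps of $s'$. Proposition~\ref{thm:lifting} gives a coordinate $v$ on $\tilde X'$ with $G \circ v \approx_{14\eps} s'$ whose end maps are $\eta$-close to $B^\pm$.

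		For $K \in \cC(\tilde y)$ put $\Phi(K) = w[\psi^{-1}(K)]$. The distance between $t'[K]$ and $t[\psi^{-1}(K)]$ tends to $0$, and the parameter $z$ is the same on both sides. Hence there is a non-degenerate $K_0 \in \cC(\tilde y)$ such that $v[K] \approx_{2\eta} \Phi(K)$ for all $K \supseteq K_0$.

		With $g = G(z(\tilde x), \cdot)$ we have $s'[K] \approx_{2\eps} g[\Phi(K)]$ for all $K \in \cC(\tilde y)$. Lemma~\ref{thm:pointed_arc} gives $v_0 \in C(K_0)$ such that $G \circ v_0 \approx_{12\eps} s'$ on $K_0$ and $v_0[K] \approx_\eta \Phi(K)$ for $\tilde y \in K \subseteq K_0$. In particular, $v_0[K_0] \approx_{3\eta} v[K_0]$.

		Let $w'$ be obtained by patching $v_0$ into $v$ according to Lemma~\ref{thm:patching}. Then $G \circ w' \approx_{28\eps} s'$. The end maps of $w'$ are $7\eta$-close to $B^\pm$, and $w'[K] \approx_{8\eta} \Phi(K)$ for all $K \in \cC(\tilde y)$.
	\end{proof}
\end{lemma}

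\begin{proof}[Proof of Theorem~\ref{thm:extension}]
	Starting with $s_0 = t$, $s'_0 = t'$, and $\delta_0 = \delta$, we construct $\delta_k$-matched coordinates $s_k, s'_k$ and maps $G_k \in \cM$ such that
	\[
		s_k \approx_{28\delta_k} G_k \circ s_{k + 1} \quad\text{and}\quad s'_k \approx_{28\delta_k} G_k \circ s'_{k + 1}.
	\]
	We write $G_{j, k} = G_j \circ \dots \circ G_{k - 1}$. If $k$ is even, Lemma~\ref{thm:factor} gives $G_k$ and $s_{k + 1}$ such that $s_k \approx_{\delta_k} G_k \circ s_{k + 1}$ and the chart of $s_{k + 1}$ is a $2^{-k}$-map. We choose $\delta_{k + 1}$ so small that
	\begin{itemize}
		\item for $j \leq k$, the map $G_{j, k + 1}$ sends $28\delta_{k + 1}$-close numbers to $\delta_j/2^{k + 1 - j}$-close numbers,
		\item the chart of every coordinate within $29\delta_{k + 1}$ of $s_{k + 1}$ is a $2^{-k}$-map.
	\end{itemize}
	Then Lemma~\ref{thm:step} provides $s'_{k + 1}$. If $k$ is odd, we exchange the two sides.

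	The limits $w_j = \lim_k G_{j, k} \circ s_k$ and $w'_j = \lim_k G_{j, k} \circ s'_k$ exist and are within $29\delta_j$ of $s_j$ and $s'_j$. They satisfy $w_j = G_j \circ w_{j + 1}$ and $w'_j = G_j \circ w'_{j + 1}$. By the first condition on the numbers $\delta_k$, the coordinates $w_j$ and $w'_j$ have the same end maps $A_j^\pm$, and $w_j[K] = w'_j[\psi(K)]$ for every $K \in \cC(\tilde x)$. In particular, $w_j(\tilde x) = w'_j(\tilde y)$.

	The charts of the coordinates $w_j$ define a map from $X$ to the inverse limit of the sequence $(\Sigma, \bar G_j)$. It is onto since all charts are, and it is one-to-one by the second condition. It is covered by an equivariant homeomorphism, given by $z$ and the $w_j$, from $\tilde X$ onto the corresponding inverse limit of copies of $\Sigma_0 \times \RR$. The same holds on the other side. We obtain a homeomorphism $h$ of $X$, covered by $\tilde h\colon \tilde X \to \tilde X'$, such that $z' \circ \tilde h = z$ and $w'_j \circ \tilde h = w_j$ for all $j$. Hence $\tilde h(\tilde x) = \tilde y$, and $t' \circ \tilde h = t + u$ with $\|u\| \leq 58\delta$.

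	Finally, let $\eps > 0$. For large $j$ the function $t' - w'_0$ is $\eps$-close to a function of the chart of $w'_j$, and so $t' \approx_\eps F \circ w'_j$ for some $F \in \cM$. Then also $t + u \approx_\eps F \circ w_j$. By Observation~\ref{thm:end_maps}, the maps $F^\pm \circ A_j^\pm$ are $\eps$-close both to the identity and to the end maps of $t + u$. So these end maps are the identity.
\end{proof}

\section{Orbits and homeomorphism groups} \label{sec:orbits}

Let $H_\Sigma$ be the group of all homeomorphisms of $\RR$ of the form $A(0, \cdot)$ with $A \in \cH$. It contains the translations. Replacing $A = \id + \varphi$ by $\id + \varphi(\sigma + \cdot)$ for $\sigma \in \Sigma$ preserves $\cH$, so any other value of the parameter $z$ gives the same group. For the pseudo-circle, $H_\Sigma$ consists of all increasing homeomorphisms commuting with the integer translations, and the multipliers are $\pm 1$.

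For a trace $\Gamma$ and $\alpha, \beta \in H_\Sigma$ let $(\alpha, \beta)\Gamma$ be the chain of the intervals $[\alpha(a), \beta(b)]$, where $[a, b]$ runs through the sufficiently long members of $\Gamma$.

\begin{theorem}[Classification of points] \label{thm:orbits}
	Let $X$ be a pseudo-solenoid and let $\pi$ be a taut chart. For $x, y \in X$ the following conditions are equivalent.
	\begin{enumerate}
		\item Some homeomorphism of $X$ takes $x$ to $y$.
		\item There are $\alpha, \beta \in H_\Sigma$ and $c \in \QQ$ with $c\Lambda = \Lambda$ such that $\Gamma_\pi(y)$ is asymptotic to $c \cdot (\alpha, \beta)\Gamma_\pi(x)$.
	\end{enumerate}
	Hence $\Gamma_\pi$ induces a bijection between the orbits of $\Homeo(X)$ and the classes of all traces under the equivalence in (ii).

	\begin{proof}
		Let $h(x) = y$. By Lemma~\ref{thm:charts} we have $\pi \circ h = L \circ (\pi + u)$, say with multiplier $c$. So
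		\[
			\Gamma_\pi(y) = \Gamma_{\pi \circ h}(x) = c \cdot \Gamma_{\pi + u}(x).
		\]
		The coordinate $s = t + u$ is taut by Observation~\ref{thm:taut_invariant}, so its end maps $A^\pm$ lie in $\cH$. By the definition of end maps, $\Gamma_{\pi + u}(x)$ is asymptotic to $(\alpha, \beta)\Gamma_\pi(x)$, where $\alpha$ and $\beta$ are the maps $a \mapsto A^\mp(z(\tilde x), t(\tilde x) + a) - s(\tilde x)$, with the upper sign for $\alpha$. These belong to $H_\Sigma$.

		Conversely, assume (ii). There are $A^-, A^+ \in \cH$ such that
		\[
			A^-(z(\tilde x), t(\tilde x) + a) = t(\tilde x) + \alpha(a), \qquad A^+(z(\tilde x), t(\tilde x) + a) = t(\tilde x) + \beta(a).
		\]
		By Corollary~\ref{thm:any_ends} they are the end maps of a taut coordinate $t + u$. Then $\Gamma_{\pi + u}(x) + u(x)$ is asymptotic to $(\alpha, \beta)\Gamma_\pi(x)$. Let $L$ be the affine map with multiplier $c$ that takes $\pi(x)$ to $\pi(y)$. Put $\pi' = L \circ (\pi + u)$ and $r = c\,u(x)$. The chart $\pi'$ is taut, $\pi'(x) = \pi(y) + r$, and $\Gamma_{\pi'}(x) + r$ is asymptotic to $\Gamma_\pi(y)$. Theorem~\ref{thm:extension} gives a homeomorphism taking $y$ to $x$.

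		The last claim follows from Proposition~\ref{thm:realization}.
	\end{proof}
\end{theorem}

For the pseudo-circle, the first two claims of the next corollary are known from \cite{KR86} and \cite{Boronski26}.

\begin{corollary} \label{thm:composants}
	In every pseudo-solenoid, each orbit is a union of composants, and there are continuum many orbits. The points whose trace is bounded on one side form a single orbit.

	\begin{proof}
		The traces of two points of one composant eventually differ by a translation. The traces $\Gamma_\theta(\ell) = [-\theta\ell, (1 - \theta)\ell]$ for $0 \leq \theta \leq 1/2$ are pairwise inequivalent, since members of $H_\Sigma$ are at bounded distance from the identity. A trace is bounded on one side if and only if it is asymptotic to a translate of $\Gamma_0$ or of $-\Gamma_0$, and this property is preserved by the equivalence.
	\end{proof}
\end{corollary}

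\subsection{The action on the ends}

Let $\Homeo_+(X)$ and $\Homeo_+(\Sigma)$ be the groups of homeomorphisms that act on $H^1$ by a positive rational number.

\begin{theorem} \label{thm:group}
	Let $\pi$ be a taut chart. For every $h \in \Homeo_+(X)$ there are unique $h^-, h^+ \in \Homeo_+(\Sigma)$ such that the distance between $\pi^\pm(h[K])$ and $h^\pm(\pi^\pm(K))$ tends to $0$ as the proper subcontinuum $K$ tends to $X$. The assignment $h \mapsto (h^-, h^+)$ is a continuous homomorphism of $\Homeo_+(X)$ onto the group
	\[
		\{(g^-, g^+) \in \Homeo_+(\Sigma)^2 : g^- \text{ is homotopic to } g^+\}.
	\]
	For the pseudo-circle this group is the whole $\Homeo_+(\RR/\ZZ)^2$.

	\begin{proof}
		Write $\pi \circ h = L \circ (\pi + u)$, and let $A^\pm \in \cH$ be the end maps of the taut coordinate $t + u$. The maps $h^\pm = L \circ \bar A^\pm$ have the required property, and both are homotopic to $L$. They are unique by Lemma~\ref{thm:long}, and uniqueness shows that we have a homomorphism. If $h$ is close to the identity, then $\pi \circ h - \pi$ maps the connected space $X$ into a small neighborhood of $0 \in \Sigma$. So it equals $\sigma + u$ with both $\sigma \in \Sigma_0$ and $u \in C(X)$ small, and $h^\pm$ are close to the identity by Observation~\ref{thm:end_maps}. This proves continuity.

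		Let $g^-, g^+ \in \Homeo_+(\Sigma)$ be homotopic. By Lemma~\ref{thm:charts} we have $g^- = L \circ (\id + \varphi^-)$. The map $L^{-1} \circ g^+ - \id$ is homotopic to $0$, so it has a real lift, and $g^+ = L \circ (\id + \varphi^+)$. Since $\id + \varphi^\pm$ are homeomorphisms, they are induced by members of $\cH$. By Corollary~\ref{thm:any_ends} these are the end maps of a taut coordinate $t + u$. For the taut chart $\pi' = L \circ (\pi + u)$, the ends of $\pi'[K]$ approach $g^\pm(\pi^\pm(K))$.

		Take any $x \in X$. By Proposition~\ref{thm:realization} there is $y$ with $\pi(y) = \pi'(x)$ and $\Gamma_\pi(y) = \Gamma_{\pi'}(x)$. Theorem~\ref{thm:extension}, with the two charts exchanged, gives a homeomorphism $h$ such that $\pi \circ h$ is homotopic to $\pi'$ and has asymptotically the same ends. Hence $h \in \Homeo_+(X)$ and $h^\pm = g^\pm$.
	\end{proof}
\end{theorem}

\subsection{Turbulence}

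Let a Polish group act continuously on a Polish space. For an open neighborhood $U$ of a point $x$ and an open neighborhood $V$ of the identity, the \emph{local orbit} of $x$ consists of the points that can be reached from $x$ by finitely many steps from $V$ without leaving $U$. Following Hjorth~\cite{Hjorth00}, the action is \emph{turbulent} if all orbits are dense and meager and all local orbits are somewhere dense.

\begin{theorem} \label{thm:turbulence}
	For every pseudo-solenoid $X$, the action of $\Homeo(X)$ on $X$ is turbulent.

	\begin{proof}
		The orbits are dense by Corollary~\ref{thm:composants}.

		Meagerness of the orbits is discussed in \cite{Boronski26} and \cite{BoK26}; in our terms it can be seen as follows. Suppose that the orbit of $x$ is not meager. By the theorem of Effros~\cite{Effros65}, the map $h \mapsto h(x)$ is open onto this orbit. If $h$ is close to the identity, then $\pi \circ h = \pi + \sigma + u$ with $u$ small, and so the distance between $\Gamma_\pi(h(x))$ and $\Gamma_\pi(x)$ is less than $1$. Thus the distance between $\Gamma_\pi(y)$ and $\Gamma_\pi(x)$ is less than $1$ for all $y$ in the orbit that are $\eps$-close to $x$, for some $\eps > 0$.

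		Let $w$ be a coordinate whose chart is an $\eps$-map. The intervals $w[K] - w(\tilde x)$ for $K \in \cC(\tilde x)$ exhaust at least a half-line, so they contain numbers $r$ of arbitrarily large absolute value that are arbitrarily close to $0$ in $\Sigma$. Take $\tilde y \in K \in \cC(\tilde x)$ with $w(\tilde y) - w(\tilde x) = r$. Its projection $y$ lies in the composant of $x$ and is $\eps$-close to $x$. But the two traces eventually differ by the large number $t(\tilde y) - t(\tilde x)$, a contradiction.

		It remains to consider the local orbit of a point $x$. We may assume that $U$ and $V$ are the open $\eps$-balls around $x$ and around the identity. By Lemma~\ref{thm:charts} and Theorem~\ref{thm:taut} there is a taut chart $\pi$ that is an $\eps/2$-map. Take $\rho > 0$ such that points with $\rho$-close images under $\pi$ are $\eps/2$-close. We show that the local orbit contains every point $y$ of the composant of $x$ with $\pi(y) \approx_{\rho/2} \pi(x)$. These points are dense in a neighborhood of $x$, so this is enough.

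		Let $\delta > 0$. The traces of $x$ and $y$ eventually differ by a translation. Dividing the segment between them in the convex set $\cT$, we get traces
		\[
			\Gamma_\pi(x) = \Gamma_0,\ \Gamma_1,\ \dots,\ \Gamma_m = \Gamma_\pi(y)
		\]
		such that consecutive ones have distance less than $\delta$, and eventually $\Gamma_j = \Gamma_{j + 1} + r$ for a number $r$ with $|r| < \delta$. Put $x_0 = x$ and $x_m = y$. For $0 < j < m$, Proposition~\ref{thm:realization} gives a point $x_j$ with trace $\Gamma_j$ and with $\pi(x_j) = \pi(x)$. All these points lie in $U$.

		Let $\sigma_j = \pi(x_{j + 1}) - \pi(x_j)$, so $\sigma_j \approx_{\rho/2} 0$. We apply Theorem~\ref{thm:extension} to the points $x_j, x_{j + 1}$ and the taut charts $\pi$ and $\pi - \sigma_j + r$, with $2\delta$ in place of $\delta$. It gives a homeomorphism $h_j$ with $h_j(x_j) = x_{j + 1}$ and
		\[
			\pi \circ h_j = \pi + \sigma_j - r + u_j, \qquad \|u_j\| < 120\delta.
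		\]
		If $\delta$ is small enough, then $\pi \circ h_j \approx_\rho \pi$, and so $h_j \in V$.
	\end{proof}
\end{theorem}

By Hjorth's theorem~\cite{Hjorth00}, if a Baire measurable map from a turbulent space to a space of countable structures sends each orbit into one isomorphism class, then it sends a comeager set into one isomorphism class. We obtain the following.

\begin{corollary}
	The points of a pseudo-solenoid cannot be classified, up to homeomorphisms of the space, by countable structures in a Baire measurable way. Every Baire measurable invariant of this kind is constant on a comeager set, although every orbit is meager.
\end{corollary}

So the analytic nature of the invariant in Theorem~\ref{thm:orbits} cannot be avoided. This is in contrast with the pseudo-solenoids themselves, which are classified by the countable group $H^1$~\cite{Fearnley72}. Theorem~\ref{thm:intro} is the combination of Proposition~\ref{thm:realization} and Theorems~\ref{thm:taut}, \ref{thm:orbits}, \ref{thm:group}, and~\ref{thm:turbulence}.

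\end{document}
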